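\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}{Corollary}[introtheorem]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tet}{Tet}

\title{Haagerup--Izumi categories and hyperbolic volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For odd $N$, let $\C_N$ be the nonunitary Haagerup--Izumi category built from the double sine function. We show that its $6j$-symbols grow like exponentials of volumes of ideal hyperbolic tetrahedra, and we compute their signs. This bounds the growth in $N$ of the Turaev--Viro invariants of a triangulated $3$-manifold with toral boundary. The bound is attained exactly when the manifold is glued from regular ideal tetrahedra and contains no closed surface of odd Euler characteristic. In that case we find the leading asymptotic term, which proves a volume conjecture for these manifolds. The case of a general hyperbolic manifold remains open.
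\end{abstract}
\maketitle

\section{Introduction}

Let $N\ge3$ be odd and $G=\Z/N$. A Haagerup--Izumi (HI) category has simple objects $\alpha_g$ and $\rho_g=\alpha_g\rho$, for $g\in G$, where
\[
 \alpha_g\alpha_h\cong\alpha_{g+h},\qquad \alpha_g\rho\cong\rho\alpha_{-g},\qquad
 \rho^2\cong\mathbf 1\oplus\bigoplus_{g\in G}\rho_g .
\]
Gannon, Schopieray and Yadav \cite{GSY} and, independently, Huang \cite{Huang} constructed for each such $N$ a spherical HI category $\C_N$ with $\dim\rho=(N-\sqrt{N^2+4})/2$. Its associator is encoded by a matrix $A$ of double sine values. At fixed indices, the entries above the diagonal tend to signed binomial coefficients as $N\to\infty$ \cite[Section~3]{GSY}.

We let the indices grow in proportion to $N$. They then become the dihedral angles of an ideal hyperbolic tetrahedron, and the entries of $A$ measure its volume. We use this to recover hyperbolic volumes from the topological field theories of the $\C_N$.

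\subsection{The main theorem}
Throughout, $M$ is a compact connected oriented $3$-manifold whose boundary consists of $c\ge1$ tori, and $\T$ is an ideal triangulation of $M$ with $n\ge2$ tetrahedra. It has $n$ edges and $2n$ faces. Let $Z_N(M)$ be the Turaev--Viro invariant defined by $\C_N$. Put
\[
 \Lambda(t)=-\int_0^t\log|2\sin s|\,ds,\qquad v_3=3\Lambda(\pi/3).
\]
We call $M$ \emph{even} if every closed surface embedded in it has even Euler characteristic. The lattice $L\subset\Z^{3n}$ below has rank $n-c$ and is defined from $\T$ in \eqref{eq:L}. Limits in $N$ run through odd integers.

\begin{introtheorem}[Extremal growth]\label{thm:A}\leavevmode
\begin{enumerate}
\item \textbf{Upper bound.} One has
$\displaystyle\limsup_{N\to\infty}\frac\pi N\log|Z_N(M)|\le nv_3$.
\item \textbf{Asymptotics.} Suppose that $M$ is even and every edge of $\T$ has valence six. Then $M$ is hyperbolic of volume $nv_3$, and
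\[
 Z_N(M)=\pm\frac{2^{(n-c)/2}}{3^{c/4}\covol(L)}\,N^{c/2}\,e^{N\Vol(M)/\pi}\,(1+o(1)),
\]
with a sign independent of $N$.
\item \textbf{Rigidity.} In every other case the inequality in \textup{(1)} is strict.
\end{enumerate}
\end{introtheorem}

A hyperbolic manifold is \emph{tetrahedral} if it is glued from regular ideal tetrahedra \cite{FGGTV}. Every finite cover of the figure-eight knot complement is an example.

\begin{introcorollary}\label{cor:A}
Every even tetrahedral manifold satisfies
\begin{equation}\label{eq:VC}
 \lim_{N\to\infty}\frac\pi N\log|Z_N(M)|=\Vol(M).
\end{equation}
Every $\Z/2$-homology sphere contains a hyperbolic link whose exterior satisfies \eqref{eq:VC}.
\end{introcorollary}

\subsection{Geometric triangulations}
We call $\T$ \emph{geometric} if the complete hyperbolic structure realizes all its tetrahedra as positively oriented ideal tetrahedra. In \eqref{eq:geo} we single out a part $Z_N^+(\T)$ of the state sum, indexed by integral angle structures.

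\begin{introtheorem}[The geometric part]\label{thm:B}
If $M$ is even and $\T$ is geometric, then the terms of $Z_N^+(\T)$ all have one sign, independent of $N$, and
\[
 |Z_N^+(\T)|=C(\T)\,N^{c/2}\,e^{N\Vol(M)/\pi}\,(1+o(1)),
\]
where $C(\T)>0$ is given by \eqref{eq:C}.
\end{introtheorem}

\subsection{Earlier work}
Equation \eqref{eq:VC} is modelled on the volume conjectures of Kashaev \cite{Kashaev} and Chen--Yang \cite{CY} for quantum $\mathfrak{sl}_2$. Belletti, Detcherry, Kalfagianni and Yang proved the latter for fundamental shadow links, which have octahedral complements \cite{BDKY}. The strategy of bounding each $6j$-symbol sharply and then excluding cancellation near the maximum is theirs.

Radchenko and Wheeler constructed the closely related near-group categories \cite{RW}. Garoufalidis, Radchenko and Wheeler studied their Turaev--Viro invariants, including that of the figure-eight knot, along the powers of a fixed hyperbolic matrix \cite{GRW}. Our limit is a different one.

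Tetrahedral weights given by three double sines appear in the state integrals of Kashaev, Luo and Vartanov \cite{KLV}. Volume maximization over angle structures is due to Casson and Rivin, see \cite{FG}, and its circle-valued form to Luo \cite{Luo}. Hodgson, Kricker and Siejakowski used the latter to study the asymptotics of the meromorphic $3$D-index \cite{HKS}.

\subsection{What is not proved}
We expect \eqref{eq:VC} for all even hyperbolic $M$, but we do not prove it. For a general triangulation, individual terms outside $Z_N^+(\T)$ can be exponentially larger than $Z_N^+(\T)$. Our cancellation estimate for them is too weak to reach the volume. The classification of HI categories for general $N$ is also left open.

\subsection{Organization}
Section~\ref{sec:sum} evaluates the state sum and Section~\ref{sec:sine} estimates its weights. Section~\ref{sec:angles} treats angle structures and signs. The theorems are proved in Section~\ref{sec:proofs}.

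\section{The state sum}\label{sec:sum}

\subsection{The category}
We recall what we need from \cite[Section~3 and Appendix~B]{GSY}. Put
\[
 d_+=\tfrac12(N+\sqrt{N^2+4}),\quad d=-d_+^{-1},\quad
 \varpi_1=1+d_+^{-1},\quad\varpi_2=1+d_+,\quad\Omega=\varpi_1+\varpi_2 .
\]
Thus $\varpi_2-\varpi_1=N$ and $\varpi_2/\varpi_1=d_+$. Let $F(z)=S(\varpi_1+z)$, where $S$ is the double sine with periods $\varpi_1,\varpi_2$. Then $F(z)F(N-z)=1$, and $F>0$ on $[0,N]$. The HI matrix is
\[
 A_{g,h}=\frac{s_gs_{h-g}}{s_h}+\delta_{h,0},\qquad
 s_g=\Omega^{-1/2}\lambda^g(-1)^{g(g+1)/2}F(g)\quad(0\le g<N),
\]
where $\lambda^N=(-1)^{N(N+1)/2+1}$.

For $u_1+u_2+u_3=0$ in $G$, write $W(u_1,u_2,u_3)=A_{u_1,u_1+u_2}$. This function is cyclically symmetric. If some $u_i$ is zero, then $|W|\le2$. Otherwise take representatives in $\{1,\dots,N-1\}$. The formulas above give
\begin{equation}\label{eq:W}
 |W(u)|=\Omega^{-1/2}F(u_1)F(u_2)F(u_3),\qquad
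 \operatorname{sign}W(u)=(-1)^{u_1u_2}\ \text{ if }u_1+u_2+u_3=N.
\end{equation}

The objects of $\C_N$ are realized by endomorphisms of the Leavitt algebra on $s,s',t_g,t_g'$, in which $s's=1$, $s't_g=t_g's=0$ and $t_g't_h=\delta_{g,h}$. With $b^2=d^{-1}$, one has $\alpha_x(s)=s$, $\alpha_x(t_g)=t_{g+2x}$, $\alpha_x\rho=\rho\alpha_{-x}$, and
\begin{equation}\label{eq:rho}
\begin{aligned}
 \rho(s)&=b^2s+b\sum_rt_rt_r,\\
 \rho(t_g)&=bst_{-g}'+t_{-g}ss'+\sum_{h,k}A_{h+g,k+g}\,t_ht_{h+k+g}t_k' .
\end{aligned}
\end{equation}
Each $\rho_x$ is self-dual of dimension $d$, with evaluation $s'$ and coevaluation $ds$. The pivotal structure is the identity, so strands labelled $\rho_x$ need no orientation.

\subsection{Turaev--Viro invariants}
A coloring assigns simple objects to the oriented edges of $\T$, with dual objects on opposite orientations. It is admissible if every face has a nonzero multiplicity space. These spaces are then one-dimensional, and
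\[
 Z_N(M)=\sum_{\text{admissible colorings}}
 \frac{\prod_e\dim(e)\,\prod_\Delta\Tet(\Delta)}{\prod_f\Theta(f)} .
\]
Here $\Tet$ and $\Theta$ evaluate the tetrahedral and theta graphs, using a basis vector on each side of each face. The sum is invariant under $2$--$3$ moves \cite{BW}, and hence depends only on $M$ \cite{Matveev}.

Let $E$ be the set of edges. The orientation cyclically orders the three pairs of opposite edges in each tetrahedron $\Delta$. We call these pairs its \emph{types} $i\in\Z/3$, with the convention fixed in the next proof. For a function $x$ from $E$ to an abelian group, let $x_{\Delta,i}$ be the sum of its values on the two edges of type $i$. Define
\begin{equation}\label{eq:phi}
 \phi(x)_{\Delta,i}=x_{\Delta,i-1}-x_{\Delta,i+1}.
\end{equation}

\begin{proposition}\label{prop:weights}
For $x\in G^E$, the coloring $e\mapsto\rho_{x_e}$ has weight $\prod_\Delta W(\phi(x)_\Delta)$. Any other coloring has weight at most $N^{O(1)}\max(1,\max|W|)^{n-1}$ in absolute value.
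\end{proposition}

\begin{proof}
We first choose rotation-invariant vertices. The element $t_{x-y+z}$ spans $\Hom(\rho_z,\rho_x\rho_y)$. Bending its lower leg gives $v(x,y,z)=d\,t_{x-y+z}s$ in $\Hom(\mathbf1,\rho_x\rho_y\rho_z)$. By \eqref{eq:rho},
\[
 s'\rho_x(t_g)=b\,t'_{2x-g},\qquad t_g'\rho_x(s)=b\,t_g .
\]
The rotation of $v(x,y,z)$ is therefore
\[
 d\,s'\rho_x\bigl(v(x,y,z)\bigr)s=d^2b^2\,t_{x+y-z}s=v(y,z,x).
\]
Drawn as a map $\rho_x\rho_y\to\rho_z$, a vertex of this family is $s'\rho_x(t_{x-z+y})=b\,t'_{x-y+z}$. In particular, $\Theta=bd$ on every face.

Consider a tetrahedron with faces $(x,y,e)$, $(e,z,w)$, $(y,z,f)$ and $(x,f,w)$. Its value is the trace of the following endomorphism of $\rho_w$:
\[
 b^2\,t'_{e-z+w}\,t'_{x-y+e}\,\rho_x(t_{y-z+f})\,t_{x-f+w}
 =b^2A_{e+f-x-z,\;y+w-x-z}.
\]
The equality follows from $\rho_x(t_g)=\rho(t_{g-2x})$ and \eqref{eq:rho}. Give the pairs $\{y,w\}$, $\{x,z\}$, $\{e,f\}$ the types $1,2,3$. Then $\Tet(\Delta)=b^2d\,W(\phi(x)_\Delta)$. The constants cancel in the total weight, since $d^n(b^2d)^n/(bd)^{2n}=1$.

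For a general coloring, take $1$, $s$ or $t_g$ as splitting vertices, and $1$, $s'$ or $t_g'$ as fusion vertices. By \eqref{eq:rho}, a nonzero $F$-symbol with an invertible label is $1$, $b$ or $b^2$. Bending a leg uses such a symbol and a duality map, so it changes a basis vector by a bounded power of $b$. The same bound holds for dimensions and theta values. Since $|b|^2=d_+$, all these factors are $N^{O(1)}$. Only a tetrahedron with six noninvertible edges can contribute a value of $W$, and there are at most $n-1$ of those.
\end{proof}

\section{The double sine and ideal tetrahedra}\label{sec:sine}

For $|\Re x|<\Omega/2$, Ruijsenaars' integral representation \cite{Ruijsenaars} reads
\begin{equation}\label{eq:int}
 \log F\Bigl(\frac N2+x\Bigr)=\int_0^\infty\Bigl(\frac{\sinh2xy}{2\sinh\varpi_1y\,\sinh\varpi_2y}-\frac x{\varpi_1\varpi_2y}\Bigr)\frac{dy}y .
\end{equation}

\begin{lemma}\label{lem:F}
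Uniformly for $0\le\theta\le1$,
\begin{equation}\label{eq:coarse}
 \log F(N\theta)=\frac N\pi\Lambda(\pi\theta)+O(\log N).
\end{equation}
Uniformly for complex $\theta$ in compact subsets of $0<\Re\theta<1$,
\begin{equation}\label{eq:fine}
 \log F(N\theta)=\frac N\pi\Lambda(\pi\theta)+\Bigl(\theta-\frac12\Bigr)\log(2\sin\pi\theta)+O(N^{-1}),
\end{equation}
where the right side is continued analytically from $(0,1)$.
\end{lemma}

\begin{proof}
Let $I(x)$ be the integral obtained from \eqref{eq:int} by replacing $\sinh\varpi_1y$ with $\varpi_1y$. It is odd and holomorphic for $|\Re x|<\varpi_2/2$. We use the standard integrals
\[
 \int_0^\infty\frac{\sinh2xy}{\sinh\varpi_2y}\,dy=\frac\pi{2\varpi_2}\tan\frac{\pi x}{\varpi_2},\qquad
 \int_0^\infty\Bigl(\frac1{\sinh t}-\frac1t\Bigr)\frac{dt}t=-\log2 .
\]
They give $I''(x)=\pi(\varpi_1\varpi_2)^{-1}\tan(\pi x/\varpi_2)$ and $I'(0)=-\varpi_1^{-1}\log2$. Hence
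\[
 I(x)=\frac{d_+}\pi\Lambda\Bigl(\frac\pi2+\frac{\pi x}{\varpi_2}\Bigr).
\]
Since $0\le1/t-1/\sinh t\le t/6$,
\[
 \Bigl|\log F\Bigl(\frac N2+x\Bigr)-I(x)\Bigr|\le\frac{\varpi_1}{12}\int_0^\infty\frac{|\sinh2xy|}{\sinh\varpi_2y}\,dy .
\]
For real $|x|\le N/2$, the right side is at most $\varpi_1/(12(\varpi_2-2|x|))\le1/12$. For $x=N(\theta-\frac12)$ with $\theta$ as in \eqref{eq:fine}, it is $O(N^{-1})$, because $|\sinh2xy|\le2|x|y\cosh(2y\Re x)$.

Finally, for $x=N(\theta-\frac12)$ we have
\[
 I(x)=\frac{d_+}\pi\Lambda\Bigl(\pi\theta+\frac{\pi(\frac12-\theta)}{d_+}\Bigr),\qquad d_+=N+O(N^{-1}).
\]
Taylor's formula proves \eqref{eq:fine}. The function $\Lambda$ has modulus of continuity $O(t\log(1/t))$, which proves \eqref{eq:coarse}.
\end{proof}

For $\theta_1+\theta_2+\theta_3\in\Z$, the sum $\sum_i\Lambda(\pi\theta_i)$ is the signed volume of an ideal tetrahedron. It vanishes if some $\theta_i$ is an integer. Its maximum is $v_3$, attained only when every $\theta_i$ is $1/3$ modulo $\Z$ \cite{Milnor}. By \eqref{eq:W} and \eqref{eq:coarse}, every triple $u$ satisfies
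\begin{equation}\label{eq:Wbound}
 |W(u)|\le N^{O(1)}\exp\Bigl(\frac N\pi\sum_{i=1}^3\Lambda(\pi u_i/N)\Bigr)\le N^{O(1)}e^{Nv_3/\pi}.
\end{equation}

\section{Angle structures and signs}\label{sec:angles}

\subsection{The lattice of deformations}
Regard $u\in\R^{3n}$ as assigning the angle $u_{\Delta,i}$ to both edges of type $i$ in $\Delta$. It has three kinds of linear invariants:
\begin{itemize}
\item the \emph{tetrahedron sums} $\sum_iu_{\Delta,i}$;
\item the \emph{edge sums} $u(e)$, which total the angles around $e$;
\item the \emph{holonomies}, which are the signed sums of the angles cut off by simple normal curves forming a fixed basis of $H_1(\partial M)$.
\end{itemize}
We use two results of Neumann \cite[Theorem~4.1 and Lemma~6.1]{Neumann}.
\begin{enumerate}
\item[(N1)] The space $\phi(\R^E)$ consists of the vectors for which all these invariants vanish.
\item[(N2)] Some $\theta^0\in\Z^{3n}$ has tetrahedron sums $1$, edge sums $2$ and holonomies $0$.
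\end{enumerate}
Put
\begin{equation}\label{eq:L}
 L_\R=\phi(\R^E),\qquad L=L_\R\cap\Z^{3n}.
\end{equation}
Covolumes and integrals on $L_\R$ refer to the Euclidean metric of $\R^{3n}$.

A \emph{cocycle} is a function $\xi:E\to\{0,1\}$ with even sum on each face. It determines a closed normal surface $\Sigma_\xi$ meeting the edge $e$ in $\xi_e$ points. This surface has at most one triangle or quadrilateral in each tetrahedron.

\begin{lemma}\label{lem:kernel}
The kernel of $\phi$ on $G^E$ has $N^c$ elements, and $L$ has rank $n-c$. Every element of $L$ has the form $\phi(x)+\frac12\phi(\xi)$, with $x\in\Z^E$ and $\xi$ a cocycle, and every such vector lies in $L$. In particular, $L$ reduces modulo $N$ into $\phi(G^E)$.
\end{lemma}

\begin{proof}
Let $R$ be $G$, $\R$ or $\R/\Z$, and let $x\in R^E$ satisfy $\phi(x)=0$. Label the vertices of a tetrahedron $i,j,k,l$. The element
\[
 p_i=x_{ij}+x_{ik}-x_{jk}
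\]
is independent of the choice of $j,k$, since the three sums over opposite edges agree. It is computed on a face, so it depends only on the boundary component at $i$. Choose $y_i$ with $2y_i=p_i$, once for each component. Then $x_{ij}-y_i-y_j$ is killed by $2$ and sums to zero on each face.

Conversely, every function $y_i+y_j$ lies in the kernel and determines $2y$. For $R=G$ or $\R$, the kernel is therefore $R^c$. For $R=\R/\Z$, we find that $\phi(x)$ is integral only if $x$ is the sum of an integral vector, half a cocycle, and a real kernel vector.

It remains to compute $\frac12\phi(\xi)$. It is zero on a tetrahedron without a quadrilateral. On a tetrahedron whose quadrilateral misses the edges of type $i$, its $i$th coordinate is $0$ and the others are $1$ and $-1$. So it is integral. The last assertion follows because $2L\subset\phi(\Z^E)$ and $N$ is odd.
\end{proof}

\subsection{The sign}
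For $u\in\Z^{3n}$ with tetrahedron sums $N$, put
\[
 \sigma(u)=(-1)^{\sum_\Delta u_{\Delta,1}u_{\Delta,2}} .
\]
If all coordinates are positive, this is the sign of $\prod_\Delta W(u_\Delta)$ by \eqref{eq:W}. Write $\phi(e)$ for the image of the basis vector of an edge $e$.

\begin{proposition}\label{prop:sign}
Let $u\in\Z^{3n}$ have tetrahedron sums $N$.
\begin{enumerate}
\item For every edge $e$, one has $\sigma(u+\phi(e))=(-1)^{u(e)}\sigma(u)$.
\item If all edge sums of $u$ are $2N$, then $\sigma(u+\frac12\phi(\xi))=(-1)^{\chi(\Sigma_\xi)}\sigma(u)$ for every cocycle $\xi$.
\end{enumerate}
\end{proposition}

\begin{proof}
When $u_1+u_2+u_3$ is odd, $u_1u_2$ is odd precisely when all three entries are odd. Consequently, changing the parities of the two entries other than $u_i$ changes $u_1u_2$ by $u_i$ modulo $2$. Call this a move of type $i$.

(1) Suppose that $a_i$ edges of type $i$ in $\Delta$ are identified with $e$. Adding $\phi(e)$ performs $a_i$ moves of type $i$. Performing them in the order $1,2,3$ changes the exponent by
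\[
 a_1u_1+a_2(u_2+a_1)+a_3(u_3+a_1+a_2)=\sum_ia_iu_i+\sum_{i<j}a_ia_j .
\]
Summed over $\Delta$, the first term is $u(e)$. The second counts the corners of faces of tetrahedra whose two sides are both $e$. This number is even, since the faces are glued in pairs.

(2) Let $\Sigma_\xi$ have $V$ vertices, $T$ triangles and $Q$ quadrilaterals. For a quadrilateral $q$, let $u_q$ be the angle at the two edges it misses. Adding $\frac12\phi(\xi)$ performs one move for each quadrilateral, so it changes the exponent by $\sum_qu_q$. Summing the angles at all corners of $\Sigma_\xi$ gives
\[
 2NV=NT+2\sum_q(N-u_q).
\]
Since $\chi(\Sigma_\xi)=V-T/2-Q$, we obtain $\sum_qu_q=-N\chi(\Sigma_\xi)$. This has the parity of $\chi(\Sigma_\xi)$.
\end{proof}

Cocycles are the mod $2$ cycles of the spine dual to $\T$, so every class in $H_2(M;\Z/2)$ is represented by some $\Sigma_\xi$. Since $M$ is oriented, the Euler characteristic of a closed surface is congruent modulo $2$ to the triple self-intersection of its class. Thus $M$ is even if and only if every $\chi(\Sigma_\xi)$ is even.

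\section{Proofs of the main results}\label{sec:proofs}

For $\theta\in\R^{3n}$, put $\mathcal V(\theta)=\sum_j\Lambda(\pi\theta_j)$, summed over all $3n$ coordinates. Proposition~\ref{prop:weights}, Lemma~\ref{lem:kernel} and \eqref{eq:Wbound} give
\begin{equation}\label{eq:reduced}
 Z_N(M)=N^c\sum_{u\in\phi(G^E)}\prod_\Delta W(u_\Delta)+O\bigl(N^{O(1)}e^{(n-1)Nv_3/\pi}\bigr).
\end{equation}

\subsection{The geometric part}
Let $\mathcal A_N$ be the set of vectors in $N\theta^0+L$ with positive coordinates. By (N1) and (N2), these are the positive integral vectors with tetrahedron sums $N$, edge sums $2N$ and holonomies $0$. They reduce to distinct elements of $\phi(G^E)$. Define
\begin{equation}\label{eq:geo}
 Z_N^+(\T)=N^c\sum_{u\in\mathcal A_N}\prod_\Delta W(u_\Delta).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Since $M$ is even, Lemma~\ref{lem:kernel} and Proposition~\ref{prop:sign} show that $\sigma$ is constant on $N\theta^0+L$. Its value is independent of $N$, because $N\theta^0\equiv\theta^0\pmod2$.

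Let $\pi\theta^*$ be the vector of dihedral angles of the complete structure. Its holonomies vanish, so $\theta^*\in\theta^0+L_\R$. We use the Casson--Rivin theorem \cite{FG}: the function $\mathcal V$ has negative definite Hessian on positive angle structures, and $\theta^*$ is its unique maximum on their closure. The maximum value is $\Vol(M)$.

By \eqref{eq:Wbound}, terms with $u/N$ outside a fixed small neighborhood of $\theta^*$ are exponentially smaller than $e^{N\Vol(M)/\pi}$. Inside it, write $u=N\theta^*+\sqrt N\,p$ with $p\in L_\R$. For bounded $p$, equations \eqref{eq:W} and \eqref{eq:fine} and the estimate $\Omega\sim N$ give
\[
 \prod_\Delta|W(u_\Delta)|\sim N^{-n/2}e^{N\Vol(M)/\pi}\prod_j(2\sin\pi\theta_j^*)^{\theta_j^*-1/2}
 \exp\Bigl(-\frac\pi2\sum_j\cot(\pi\theta_j^*)\,p_j^2\Bigr).
\]
The negative definite Hessian supplies a Gaussian majorant throughout the neighborhood. The points $p$ run through a translate of $N^{-1/2}L$, so their sum is a Riemann sum in dimension $n-c$. The total power of $N$ is $c-\frac n2+\frac{n-c}2=\frac c2$. The constant is
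\begin{equation}\label{eq:C}
 C(\T)=\frac{\prod_j(2\sin\pi\theta_j^*)^{\theta_j^*-1/2}}{\covol(L)}
 \int_{L_\R}\exp\Bigl(-\frac\pi2\sum_j\cot(\pi\theta_j^*)\,p_j^2\Bigr)dp .\qedhere
\end{equation}
\end{proof}

\subsection{Cancellation near the regular point}
From now on, let $\theta^*=(\frac13,\dots,\frac13)$. For small $\delta>0$, let $\mathcal U_N$ be the set of $u\in\Z^{3n}$ that have tetrahedron sums $N$, reduce into $\phi(G^E)$, and satisfy $|u/N-\theta^*|\le\delta$. Put $f(u)=\prod_jF(u_j)$. By \eqref{eq:W}, \eqref{eq:Wbound}, \eqref{eq:reduced} and the uniqueness of the maximum,
\begin{equation}\label{eq:local}
 Z_N(M)=N^c\,\Omega^{-n/2}\sum_{u\in\mathcal U_N}\sigma(u)f(u)+O\bigl(e^{N(nv_3/\pi-\epsilon)}\bigr)
\end{equation}
for some $\epsilon>0$.

\begin{lemma}\label{lem:cancel}
Fix $\ell\in L$ and a sufficiently small $\delta$. Suppose that $\sigma(u+\ell)=-\sigma(u)$ for every $N$ and every $u\in\mathcal U_N$. Then the sum in \eqref{eq:local} is $O(e^{N(nv_3/\pi-\epsilon')})$ for some $\epsilon'>0$.
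\end{lemma}

\begin{proof}
If $\ell=0$, the hypothesis forces $\mathcal U_N$ to be empty. Assume $\ell\ne0$. For small real vectors $p,r$ with zero tetrahedron sums, Taylor expansion at $\theta^*$ gives
\[
 \frac1\pi\Re\,\mathcal V(\theta^*+p+ir)\le\frac{nv_3}\pi-c_1|p|^2+c_2|r|^2,
\]
with constants $c_1,c_2>0$. By \eqref{eq:fine}, $|f(N\theta)|$ is $O(e^{N\Re\mathcal V(\theta)/\pi})$ in this region.

Adding $\ell$ preserves the set $\phi(G^E)$, by Lemma~\ref{lem:kernel}. Thus $\mathcal U_N$ splits into $N^{O(1)}$ maximal segments $\{u+m\ell:0\le m\le m_1\}$, along which $\sigma$ alternates. For each segment, the residue theorem gives
\[
 \sum_{m=0}^{m_1}(-1)^mf(u+m\ell)=\frac1{2i}\oint\frac{f(u+z\ell)}{\sin\pi z}\,dz .
\]
We integrate over the rectangle with sides $\Re z=-\frac12$, $\Re z=m_1+\frac12$ and $\Im z=\pm\eta N$.

On the vertical sides, $|\sin\pi z|\ge1$. Maximality of the segment gives $|p|\ge\delta-O(N^{-1})$ there. The integrand is therefore
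\[
 O\bigl(\exp N(nv_3/\pi-c_1\delta^2+c_2\eta^2|\ell|^2)\bigr).
\]
On the horizontal sides it is
\[
 O\bigl(\exp N(nv_3/\pi-\pi\eta+c_2\eta^2|\ell|^2)\bigr).
\]
A sufficiently small fixed $\eta>0$ makes both exponents strictly smaller than $Nnv_3/\pi$, by a positive multiple of $N$.
\end{proof}

\subsection{Extremal growth}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Part (1) follows from \eqref{eq:Wbound} and \eqref{eq:reduced}.

For the other parts, write $u\in\mathcal U_N$ as $\phi(x)+Ny$, with $x$ and $y$ integral. By (N1), each edge sum and holonomy of $u/N$ equals that of $y$, and so is an integer. Choose $\delta$ so small that these integers differ from the corresponding invariants of $\theta^*$ by less than $1/3$. The latter lie in $\frac13\Z$, so the two agree. In particular,
\begin{equation}\label{eq:val}
 u(e)=N\operatorname{val}(e)/3,\qquad\operatorname{val}(e)/3\in\Z,
\end{equation}
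whenever $\mathcal U_N$ is nonempty.

\emph{Valence six, with $M$ even.}
Give every tetrahedron the regular ideal shape. The angles around each edge total $2\pi$, and the boundary tori are tiled by congruent equilateral triangles. This is a complete hyperbolic structure of volume $nv_3$, and $\T$ is geometric. By the preceding paragraph, $\mathcal U_N$ is exactly the part of $\mathcal A_N$ with $|u/N-\theta^*|\le\delta$. Hence \eqref{eq:local} shows that $Z_N(M)-Z_N^+(\T)$ is exponentially smaller than $e^{Nnv_3/\pi}$. Theorem~\ref{thm:B} now gives the asymptotics. At the regular point, \eqref{eq:C} becomes
\[
 C(\T)=\frac{3^{-n/4}(2\sqrt3)^{(n-c)/2}}{\covol(L)}=\frac{2^{(n-c)/2}}{3^{c/4}\covol(L)} .
\]
This proves (2).

\emph{Valence six, with $M$ not even.}
Choose a cocycle with $\chi(\Sigma_\xi)$ odd. By \eqref{eq:val} and Proposition~\ref{prop:sign}(2), Lemma~\ref{lem:cancel} applies to $\ell=\frac12\phi(\xi)$.

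\emph{Other valences.}
If some valence is not divisible by $3$, then $\mathcal U_N$ is empty by \eqref{eq:val}. Otherwise, recall that the $n$ valences have sum $6n$. As they are not all $6$, some edge $e$ has valence $3$. Then $u(e)=N$ is odd. By Proposition~\ref{prop:sign}(1), Lemma~\ref{lem:cancel} applies to $\ell=\phi(e)$.

In the last two cases, \eqref{eq:local} gives a growth rate strictly below $nv_3$. This proves (3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:A}]
Every edge of a triangulation by regular ideal tetrahedra has valence six, so \eqref{eq:VC} follows from Theorem~\ref{thm:A}(2). Every closed oriented $3$-manifold is a cover of $S^3$ branched over the figure-eight knot \cite{HLM}. The complement of the preimage of the knot is tetrahedral. In a $\Z/2$-homology sphere, every closed connected surface separates and is therefore orientable. So this complement is also even.
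\end{proof}

\begin{example}[The figure-eight knot]
Here $n=2$ and $c=1$. A given edge occurs $2$, $1$ and $0$ times among the three types of each tetrahedron. Thus $L$ is generated by a vector which is $\pm(1,1,-2)$, up to order, on each tetrahedron, and $\covol(L)=2\sqrt3$. Therefore
\[
 |Z_N(S^3\setminus4_1)|\sim2^{-1/2}\,3^{-3/4}\sqrt N\,e^{2Nv_3/\pi}.
\]
\end{example}

\end{document}
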